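\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\constant}{(constant)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

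\title[Growth of Taelman class groups]
{A short proof of the Iwasawa-type asymptotic formula for Taelman class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kataoka and Okumura proved an asymptotic formula of the shape $\mu p^n + \nu$ for the Taelman class groups of a Drinfeld module, and for their $S$-modifications, along a $\Z_p$-extension.
We give a short and elementary proof of their theorem in its full generality, including the value of $\mu$.
The two tools are a congruence for the Drinfeld action and the stabilization of a decreasing chain of finite modules.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{Iwasawa's asymptotic formula}

Let $p$ be a prime number.
By a theorem of Iwasawa \cite{Iwa59}, the exponent of $p$ in the class number of the $n$-th layer of a $\Z_p$-extension of number fields has the form $\lambda n + \mu p^n + \nu$ for $n \gg 0$.
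The usual proof rests on the structure theorem for $\Z_p[[T]]$-modules.
Proofs that avoid this theorem have recently been given by Kataoka \cite{Kat26} and Souza \cite{Sou26}.

\subsection{Taelman class groups}

This paper concerns a counterpart of Iwasawa's formula in characteristic $p$, due to Kataoka--Okumura \cite{KO25}, whose notation we follow.

Fix a global function field $Q$ of characteristic $p$ with constant field $\F_q$, together with a place $\infty$, and let $A$ be the ring of functions in $Q$ with no pole away from $\infty$.
Let $K$ be a finite extension of $Q$, and $\cO_K$ the integral closure of $A$ in $K$.
The primes of $\cO_K$ are the finite places of $K$; those above a prime $\fp$ of $A$ are called $\fp$-adic.

To a Drinfeld $A$-module $E$ over $\cO_K$, Taelman \cite{Tae10} attached a finite $A$-module $H(E/\cO_K)$ that plays the role of the ideal class group.
Higgins \cite{Hig21} investigated inverse limits of these modules along towers of fields.
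To allow ramification in the tower, Kataoka--Okumura introduced a profinite variant $H_S(E/\cO_K)$ for each finite set $S$ of finite places, with $H_{\emptyset}(E/\cO_K) = H(E/\cO_K)$ (see Definition \ref{defn:clgp}).

\subsection{Main theorem}

Let $\cK/K$ be a $\Z_p$-extension with Galois group $\Gamma$ and layers $K_n$.
We assume that the set $S_{\ram}$ of finite places of $K$ that ramify in $\cK$ is finite.
A subscript $\fp$ denotes the $\fp$-part of a module, and a subscript $\fin$ its maximal finite $A_{\fp}$-submodule, where $A_{\fp}$ is the completion of $A$.
The Iwasawa module is the limit under the trace maps
\[
H_S(E/\cO_{\cK})_{\fp} = \varprojlim_n H_S(E/\cO_{K_n})_{\fp}.
\]
A subscript $\tors$ denotes the torsion submodule over $A_{\fp}[[\Gamma]]$.
The invariants $\mu$ and $\mu^*$ are recalled in Definition \ref{defn:mu}.
Our aim is a new proof of the following.

\begin{thm}[{\cite[Theorem 4.7]{KO25}}]\label{thm:main}
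Let $\fp$ be a prime of $A$, and $S$ a finite set of finite places of $K$ containing every $\fp$-adic place in $S_{\ram}$.
Then $H_S(E/\cO_{\cK})_{\fp}$ is finitely generated over $A_{\fp}[[\Gamma]]$, and there is an integer $\nu_{\fp}$ such that
\[
\length_{A_{\fp}}(H_S(E/\cO_{K_n})_{\fp, \fin}) = \mu_{\fp} p^n + \nu_{\fp}
\qquad (n \gg 0),
\]
where $\mu_{\fp} = \mu^*(H_S(E/\cO_{\cK})_{\fp, \tors}) \geq 0$.
\end{thm}

The case $S = \emptyset$ gives the results on the unmodified class groups.

\begin{cor}[{\cite[Theorem 1.1, Corollary 1.2]{KO25}}]\label{cor:main}
We have the following formulas for $n \gg 0$.
\begin{itemize}
\item[(1)]
If $S_{\ram}$ contains no $\fp$-adic place, then $\length_{A_{\fp}}(H(E/\cO_{K_n})_{\fp}) = \mu_{\fp} p^n + \nu_{\fp}$ with $\mu_{\fp} = \mu(H_{\emptyset}(E/\cO_{\cK})_{\fp})$.
\item[(2)]
If $S_{\ram} = \emptyset$, then $\length_A(H(E/\cO_{K_n})) = \mu p^n + \nu$ for some integers $\mu \geq 0$ and $\nu$.
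\end{itemize}
\end{cor}

\subsection{Strategy of the proof}

Write $X$ for the Iwasawa module, and identify $A_{\fp}[[\Gamma]]$ with $A_{\fp}[[T]]$.
Suppose first that $S = S_{\ram} = \emptyset$.
By Galois descent, the $\fp$-part of the $n$-th class group is $X/T^{p^n}X$, whose length is
\[
\sum_{0 \leq i < p^n} \length_{A_{\fp}}(T^i X/T^{i+1}X).
\]
Multiplication by $T$ maps each of these finite quotients onto the next.
The summands are therefore eventually constant, which gives the shape $\mu p^n + \nu$.
This is the familiar argument for the Hilbert--Samuel function of a principal ideal.

Two difficulties arise in general.
The first is that $X/T^N X$ may be infinite, and taking finite parts is not exact.
In \cite[Appendix A]{KO25} this is handled by the structure theorem, a computation for elementary modules, an analysis of the error caused by a pseudo-isomorphism, and a reduction to torsion modules through reflexive hulls.
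We replace these steps with one observation: the image of $(X/T^N X)_{\fin}$ in $X/TX$ decreases with $N$, and so it stabilizes (Lemma \ref{lem:step}).

The second difficulty is to control the places in $S$ and $S_{\ram}$.
For this, \cite{KO25} uses formal Drinfeld modules and their logarithms, exact sequences comparing different moduli, and a second Iwasawa module attached to $S \cup S_{\ram}$.
We instead write $H_S(E/\cO_K)_{\fp}$ as a completion of $K_{\infty} = \prod_{v \mid \infty} K_v$ along an explicit chain of subgroups, in which neither the exponential map nor the completions at finite places appear (Proposition \ref{prop:completion}).
Descent then comes from the additive form of Hilbert's Theorem 90, and the local theory is replaced by the congruence $\phi_b(x) \equiv bx \pmod{x^2}$ (Lemma \ref{lem:congr}).

Several ingredients come from earlier work.
Descent by the trace is used in \cite[Proposition 3.13]{KO25}, and the unramified case is attributed there to \cite{Hig21}.
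The use of the inclusions $K_n \subset K_{n+1}$ in Proposition \ref{prop:kernel} is adapted from the proof of \cite[Theorem 4.7]{KO25}.
On the algebraic side, the closest work outside \cite{KO25} is that of Cuong--Nam--Quy \cite[Theorems 2.2 and 2.4]{CNQ16} on powers of a principal ideal in a local ring.
Applied to the trivial extension of $A_{\fp}[[T]]$ by a module, their results also yield Theorem \ref{thm:alg}.
Like them, we first pass to a module on which $T$ is injective.
They then use Hilbert polynomials of artinian modules and a multiplicity formula for local cohomology, neither of which is needed here.
Finally, the submodule $M^{\circ}$ in Lemma \ref{lem:step} is the inverse limit of the modules $(M/T^N M)_{\fin}$; the corresponding limit over $\Z_p[[T]]$ is studied by Lee \cite{Lee20} and in \cite{Kat26}.
None of the results mentioned in this paragraph is assumed below.

\subsection{Structure of this paper}

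The congruence lemma is proved in \S \ref{sec:Drinf} and applied to the class groups in \S \ref{sec:clgp}.
Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in \S \ref{sec:app}.
The module theory, which is independent of the rest, occupies Appendix \ref{sec:alg}.
We freely use the exactness of inverse limits of profinite modules.

%%%%%%%%%%%%%%%%%%%%%%
\section{Drinfeld modules}\label{sec:Drinf}
%%%%%%%%%%%%%%%%%%%%%%

A Drinfeld $A$-module $E$ over $\cO_K$ is an $\F_q$-algebra homomorphism $b \mapsto \phi_b$ from $A$ to the ring of $\F_q$-linear polynomials under composition, of the form
\begin{equation}\label{eq:phi}
\phi_b(x) = bx + c_1 x^q + \dots + c_d x^{q^d},
\qquad c_i \in \cO_K.
\end{equation}

In this section and the next, $L$ is a finite separable extension of $K$, and
\[
L_{\infty} = \prod_{w \mid \infty} L_w = L \otimes_K K_{\infty}.
\]
We regard $L$, its completions, $L_{\infty}$, and the ideals of $\cO_L$ and of its completions $\cO_{L, w}$ as $A$-modules through $\phi$.
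Inside these rings, juxtaposition always means ring multiplication, and the action is written $\phi_b$.
For a quotient module $H$, or a limit of such, $bH$ refers to the action.

The exponential of $E$ is an $\F_q$-linear power series $\exp_E(x) = x + \cdots$ over $K$ that converges everywhere on $L_{\infty}$ and satisfies $\exp_E(bx) = \phi_b(\exp_E(x))$ for $b \in A$ (see \cite[\S 4.6]{Gos96}).
Since its linear term is $x$, the submodule $\exp_E(L_{\infty})$ is open in $L_{\infty}$.

The next lemma, an instance of Hensel's successive approximation, is all that we need to know about $E$ at the finite places.
We write $\sqrt{\ff}$ for the radical of an ideal $\ff$.

\begin{lem}\label{lem:congr}
For every nonzero ideal $\ff$ of $\cO_L$ and every $b \in A$, we have
\[
b^2 \sqrt{\ff} \subset \ff + \phi_b(\cO_L).
\]
\end{lem}

\begin{proof}
Put $\fr = \sqrt{\ff}$.
By \eqref{eq:phi}, we have $b^2 x \equiv \phi_b(bx) \pmod{b^2 x^2 \cO_L}$ for $x \in \cO_L$.
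Hence $b^2 \fr^j \subset b^2 \fr^{j+1} + \phi_b(\cO_L)$ for all $j \geq 1$.
Iterate this until $\fr^{j+1} \subset \ff$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Taelman class groups}\label{sec:clgp}
%%%%%%%%%%%%%%%%%%%%%%

From now on, we fix a prime $\fp$ of $A$ and a finite set $S$ of finite places of $K$.

\subsection{The class groups as completions}

\begin{defn}[{\cite[Definitions 3.5 and 3.9]{KO25}}]\label{defn:clgp}
For a nonzero ideal $\ff$ of $\cO_L$, the $A$-module $H_{\ff}(E/\cO_L)$ is the cokernel of the diagonal map
\[
L \to \frac{L_{\infty}}{\exp_E(L_{\infty})} \oplus \bigoplus_{w \nmid \infty} \frac{L_w}{\ff \cO_{L, w}}.
\]
Letting $\ff$ range over the nonzero ideals whose prime divisors all lie above $S$, one puts $H_S(E/\cO_L) = \varprojlim_{\ff} H_{\ff}(E/\cO_L)$.
Its $\fp$-part is $H_S(E/\cO_L)_{\fp} = \varprojlim_{\ff} (A_{\fp} \otimes_A H_{\ff}(E/\cO_L))$.
Galois actions and trace maps are induced by those on the summands above.
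\end{defn}

Let $\fs \subset \cO_K$ be the product of the primes in $S$, so that $\fs = \cO_K$ if $S = \emptyset$.
As the ideal class group of $A$ is finite, we can choose $a \in A$ that generates a positive power of $\fp$.
For a nonzero ideal $\ff$ of $\cO_L$ and $k \geq 1$, we set
\[
X_L^k(\ff) = \frac{L_{\infty}}{\fs^k \ff + \phi_{a^k}(L_{\infty})},
\qquad
X_L(\ff) = \varprojlim_k X_L^k(\ff).
\]
These are $A_{\fp}$-modules, because $a^k$ annihilates $X_L^k(\ff)$.

\begin{prop}\label{prop:completion}
Each $X_L^k(\ff)$ is finite, and there is an isomorphism
\[
H_S(E/\cO_L)_{\fp} \simeq X_L(\cO_L)
\]
compatible with Galois actions and trace maps.
\end{prop}

\begin{proof}
By the Chinese remainder theorem, $L \to \bigoplus_{w \nmid \infty} L_w/\ff \cO_{L, w}$ is surjective with kernel $\ff$.
So the inclusion of the first summand in Definition \ref{defn:clgp} induces an isomorphism
\[
\frac{L_{\infty}}{\ff + \exp_E(L_{\infty})} \simeq H_{\ff} := H_{\ff}(E/\cO_L).
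\]
As in \cite{Tae10}, this module is finite because $L_{\infty}/\ff$ is compact and $\exp_E(L_{\infty})$ is open.
The identity $\exp_E(x) = \phi_{a^k}(\exp_E(x/a^k))$ shows that $\exp_E(L_{\infty}) \subset \phi_{a^k}(L_{\infty})$.
Therefore
\[
X_L^k(\ff) \simeq H_{\fs^k \ff}/a^k H_{\fs^k \ff},
\]
which is finite.

The ideals $\fs^k \cO_L$ are cofinal among those in Definition \ref{defn:clgp}, and the $\fp$-part of a finite $A$-module $H$ is $\varprojlim_j H/a^j H$.
Thus $H_S(E/\cO_L)_{\fp} = \varprojlim_{k, j} H_{\fs^k \cO_L}/a^j H_{\fs^k \cO_L}$, and restricting to $j = k$ gives $X_L(\cO_L)$.
The compatibilities hold since all the identifications are induced by the identity of $L_{\infty}$.
\end{proof}

\subsection{Changing the modulus}

Lemma \ref{lem:congr} has two consequences.

\begin{prop}\label{prop:modulus}
Let $\ff$ be a nonzero ideal of $\cO_L$.
\begin{itemize}
\item[(1)]
The module $X_L(\ff)/a X_L(\ff)$ is finite.
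\item[(2)]
If every $\fp$-adic prime divisor of $\ff$ lies above $S$, then the natural map $X_L(\ff) \to X_L(\sqrt{\ff})$ is an isomorphism.
\end{itemize}
\end{prop}

\begin{proof}
(1)
This module is the inverse limit of the groups $L_{\infty}/(\fs^k \ff + \phi_a(L_{\infty}))$.
By Lemma \ref{lem:congr}, each denominator contains $a^2 \fs \ff$.
So the orders of these groups are bounded by $\# X_L^1(a^2 \ff)$, and their limit is finite.

(2)
Put $\fr = \sqrt{\ff}$, choose $i \geq 1$ with $\fr^{i+1} \subset \ff$, and fix $k \geq 1$.
By Lemma \ref{lem:congr}, applied to $\fs^k \ff$ and $b = a^k$, we have
\[
\fs^k \fr \, (\fr^i + a^{2k} \cO_L) \subset \fs^k \ff + \phi_{a^k}(L_{\infty}).
\]
Any prime containing $\fr^i + a^{2k} \cO_L$ is a $\fp$-adic divisor of $\ff$, so it contains $\fs$.
Hence $\fs^j \subset \fr^i + a^{2k} \cO_L$ for some $j \geq 0$, and
\[
\fs^{k+j} \fr + \phi_{a^{k+j}}(L_{\infty})
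\subset \fs^k \ff + \phi_{a^k}(L_{\infty})
\subset \fs^k \fr + \phi_{a^k}(L_{\infty}).
\]
The two chains of subgroups therefore define the same completion of $L_{\infty}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Iwasawa-type asymptotic formula}\label{sec:app}
%%%%%%%%%%%%%%%%%%%%%%

We now assume that $S$ contains the $\fp$-adic places in $S_{\ram}$.
Choose a topological generator $\sigma$ of $\Gamma$ and put $T = \sigma - 1$.
In characteristic $p$ we have $\sigma^{p^n} - 1 = T^{p^n}$, so
\[
A_{\fp}[[\Gamma]] = \varprojlim_n A_{\fp}[T]/(T^{p^n}) = A_{\fp}[[T]].
\]
We abbreviate $\cO_n = \cO_{K_n}$, $X_n^k(\ff) = X_{K_n}^k(\ff)$, and $X_n(\ff) = X_{K_n}(\ff)$.
By Proposition \ref{prop:completion}, the modules in Theorem \ref{thm:main} are
\[
X_n := X_n(\cO_n) \simeq H_S(E/\cO_{K_n})_{\fp},
\qquad
X := \varprojlim_n X_n \simeq H_S(E/\cO_{\cK})_{\fp}.
\]

Let $\fr_n$ be the product of the primes of $\cO_n$ above $S_{\ram}$.
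The inertia groups of the finitely many places in $S_{\ram}$ are open in $\Gamma$, so we may fix $e \geq 0$ such that they all contain $\Gamma^{p^e}$.
For $n \geq e$, every prime divisor of $\fr_n$ is then totally ramified in $\cK/K_n$.

\subsection{The Iwasawa module}

\begin{prop}\label{prop:descent}
For $n \geq e$, we have $X/T^{p^n} X \simeq X_n(\fr_n)$.
Moreover, $X$ is finitely generated over $A_{\fp}[[T]]$.
\end{prop}

\begin{proof}
Let $m > n$, write $\Tr = \Tr_{K_m/K_n}$, and consider the nonzero ideal $\ft = \Tr(\cO_m)$ of $\cO_n$.
We first check that $\sqrt{\ft} = \fr_n$.
Let $w$ be a prime of $\cO_n$.
If $w \nmid \fr_n$, then $\cO_m/w\cO_m$ is a product of finite fields; its trace to $\cO_n/w$ is nonzero, so $w \nmid \ft$.
If $w \mid \fr_n$, then the conjugates over $K_n$ of any $x \in \cO_m$ are congruent modulo the prime above $w$; thus $\Tr(x) \equiv p^{m-n} x = 0$, so $w \mid \ft$.

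The additive form of Hilbert's Theorem 90, tensored with $K_{\infty}$ over $K$, gives an exact sequence
\[
K_{m, \infty} \xrightarrow{\ T^{p^n}\ } K_{m, \infty} \xrightarrow{\ \Tr\ } K_{n, \infty} \to 0.
\]
The Galois action commutes with every $\phi_b$.
So these maps are $A$-linear, and $\Tr$ sends $\fs^k \cO_m + \phi_{a^k}(K_{m, \infty})$ onto $\fs^k \ft + \phi_{a^k}(K_{n, \infty})$.
Dividing by these submodules and passing to the limit over $k$, we get
\[
X_m/T^{p^n} X_m \simeq X_n(\ft) \simeq X_n(\fr_n).
\]
The second isomorphism is Proposition \ref{prop:modulus}(2), and this is the only use of the hypothesis on $S$.
By transitivity of the trace, the composite isomorphisms are compatible as $m$ varies.
Their limit gives the first assertion.

By Proposition \ref{prop:modulus}(1), it follows that $X/(a, T^{p^e})X$ is finite.
A profinite $A_{\fp}[[T]]$-module whose quotient by the maximal ideal is finite is finitely generated, by the topological Nakayama lemma \cite[(5.2.18)]{NSW08}.
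This gives the second assertion.
\end{proof}

\begin{prop}\label{prop:kernel}
The kernel $C_n$ of the natural surjection $X_n(\fr_n) \to X_n$ is finite, and its length is constant for $n \gg 0$.
\end{prop}

\begin{proof}
We have $C_n = \varprojlim_k C_n^k$, where $C_n^k$ is the image of $\fs^k \cO_n$ in $X_n^k(\fr_n)$.
Since
\[
\# C_n^k \leq \#(\fs^k \cO_n/\fs^k \fr_n) = \#(\cO_n/\fr_n)
\]
for all $k$, the module $C_n$ is finite.

Let $n \geq e$.
By total ramification, $\cO_n/\fr_n \to \cO_{n+1}/\fr_{n+1}$ is an isomorphism, so $\fs^k \cO_{n+1} = \fs^k \cO_n + \fs^k \fr_{n+1}$.
Hence the map $X_n^k(\fr_n) \to X_{n+1}^k(\fr_{n+1})$ induced by $K_{n, \infty} \subset K_{n+1, \infty}$ sends $C_n^k$ onto $C_{n+1}^k$.
In the limit, $C_n$ surjects onto $C_{n+1}$.
The lengths are thus non-increasing for $n \geq e$, and so eventually constant.
\end{proof}

\subsection{Proof of the main theorem}

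\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:descent} and \ref{prop:kernel}, the module $X$ is finitely generated, and for $n \geq e$ there is an exact sequence
\begin{equation}\label{eq:control}
0 \to C_n \to X/T^{p^n} X \to X_n \to 0.
\end{equation}
As $C_n$ is finite, the preimage of $(X_n)_{\fin}$ is $(X/T^{p^n}X)_{\fin}$.
Therefore
\[
\length_{A_{\fp}}((X_n)_{\fin})
= \length_{A_{\fp}}((X/T^{p^n}X)_{\fin}) - \length_{A_{\fp}}(C_n).
\]
For $n \gg 0$, the first term on the right is $\mu^*(X_{\tors}) p^n + \constant$ by Theorem \ref{thm:alg}, and the second is constant by Proposition \ref{prop:kernel}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Take $S = \emptyset$, so that $X_n \simeq H(E/\cO_{K_n})_{\fp}$ is finite.

(1)
By \eqref{eq:control}, the module $X/T^{p^e}X$ is finite, so its localization at the prime ideal $(T)$ vanishes.
Nakayama's lemma gives $X_{(T)} = 0$.
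Thus $X$ is torsion with characteristic ideal prime to $T$, and $\mu^*(X_{\tors}) = \mu(X)$.
Now apply Theorem \ref{thm:main}.

(2)
Here $\fr_n = \cO_n$ and we may take $e = 0$, so $X_n \simeq X/T^{p^n}X$ for all $n$.
For all but finitely many $\fp$ we have $X_0 = 0$; then $X = TX$, and every $X_n$ vanishes.
Summing (1) over the remaining $\fp$ gives the formula.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%
\section{The algebraic theorem}\label{sec:alg}
%%%%%%%%%%%%%%%%%%%%%%

Let $R$ be a complete discrete valuation ring with finite residue field, such as $A_{\fp}$, and let $\ord_R$ be its normalized valuation.
For a finitely generated $R$-module, $(-)_{\fin}$ is the $R$-torsion submodule.
The ring $\Lambda = R[[T]]$ is a compact noetherian unique factorization domain.
Finitely generated $\Lambda$-modules are compact, and their submodules are closed.

\begin{defn}\label{defn:mu}
The characteristic ideal of a finitely generated torsion $\Lambda$-module $M$ is
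\[
\cha(M) = \prod_P P^{\length_{\Lambda_P}(M_P)},
\]
where $P$ ranges over the primes of height one.
Write $\cha(M) = (T^i F)$ with $F(0) \neq 0$, and put $\mu^*(M) = \ord_R(F(0))$.
When $i = 0$, this number is also denoted by $\mu(M)$.
\end{defn}

This agrees with \cite[Definition A.2]{KO25}, since a pseudo-isomorphism becomes an isomorphism after localization at any such $P$.

For a finitely generated $\Lambda$-module $M$ and $N \geq 0$, put
\[
h_M(N) = \length_R((M/T^N M)_{\fin}).
\]

\begin{thm}[{cf.~\cite[Theorem A.4(3)]{KO25}}]\label{thm:alg}
For every finitely generated $\Lambda$-module $M$, we have $h_M(N) = \mu^*(M_{\tors}) N + \constant$ for $N \gg 0$.
\end{thm}

The proof compares $M$ with $TM$.

\begin{lem}\label{lem:step}
Let $M$ be a finitely generated $\Lambda$-module, and $M^{\circ}$ the kernel of the map $M \to M_{(T)}$ to its localization at the prime ideal $(T)$.
Then, for $N \gg 0$,
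\[
h_M(N+1) - h_{TM}(N) = \length_R((M^{\circ} + TM)/TM).
\]
\end{lem}

\begin{proof}
Take $R$-torsion submodules in the exact sequence
\[
0 \to TM/T^{N+1}M \to M/T^{N+1}M \to M/TM \to 0.
\]
We find that $h_M(N+1) - h_{TM}(N)$ is the length of the image $I_N$ of $(M/T^{N+1}M)_{\fin}$ in $M/TM$.
The modules $I_0 \supset I_1 \supset \cdots$ are finite, so they are eventually equal to their intersection $I$.

To identify $I$, let $M_N \subset M$ be the preimage of $(M/T^{N+1}M)_{\fin}$.
For a module killed by a power of $T$, localizing at $(T)$ is the same as inverting the nonzero elements of $R$.
So $M_N$ is also the preimage of $T^{N+1} M_{(T)}$, and $\bigcap_N M_N = M^{\circ}$ by Krull's intersection theorem.
A coset $x + TM$ belongs to $I$ if and only if it meets every member of the decreasing chain of closed sets $M_N$.
By compactness, this holds if and only if it meets $M^{\circ}$.
Hence $I = (M^{\circ} + TM)/TM$.
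\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
The kernels of the powers of $T$ on $M$ stabilize, so $T$ is injective on $Y = T^c M$ for some $c \geq 0$.
Lemma \ref{lem:step}, applied to $M, TM, \dots, T^{c-1}M$, gives
\[
h_M(N + c) = h_Y(N) + \constant \qquad (N \gg 0).
\]
Put $Z = Y_{\tors}$, and note that $Z \cap TY = TZ$.
As $T$ is a uniformizer of the discrete valuation ring $\Lambda_{(T)}$, the module $Y_{(T)}$ is torsion-free, so $Y^{\circ} = Z$.
Since $TY \simeq Y$, Lemma \ref{lem:step} applied to $Y$ now reads
\[
h_Y(N+1) - h_Y(N) = \length_R(Z/TZ) \qquad (N \gg 0).
\]
Thus $Z/TZ$ is finite, and $h_M(N) = \length_R(Z/TZ) N + \constant$ for $N \gg 0$.

It remains to compute the slope.
Write $Z = \Lambda^d/J$ with $d \geq 1$.
Because $T$ is injective on $Z$, the module $J/TJ$ embeds in $R^d$, so it is generated by $d$ elements.
By Nakayama's lemma, so is $J$.
Hence $Z$ is the cokernel of a $d \times d$ matrix $B$ over $\Lambda$.
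The finite module $Z/TZ$ is the cokernel of $B(0)$, so $\det B(0) \neq 0$.

Over a discrete valuation ring, the length of the cokernel of a nonsingular square matrix is the valuation of its determinant.
Applying this over $R$ and over $\Lambda_P$ for each $P$ of height one, we obtain
\[
\length_R(Z/TZ) = \ord_R(\det B(0)),
\qquad
\cha(Z) = (\det B).
\]
Finally, $T^c M_{\tors} \subset Z \subset M_{\tors}$, so $\cha(M_{\tors}) = (T^i \det B)$ for some $i \geq 0$.
Therefore $\mu^*(M_{\tors}) = \ord_R(\det B(0)) = \length_R(Z/TZ)$.
\end{proof}

\end{document}
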